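\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Fr}{\mathcal{C}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Bel}{\operatorname{Bel}}

\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{corm}[thmm]{Corollary}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defin}[teo]{Definition}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}

\title{Almost unramified maps and the Belyi degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for a Belyi map to have the least possible degree on its curve: it has few points over $0,1,\infty$, and a fixed non-trivial word in the monodromy generators fixes a positive proportion of its sheets. No symmetry is required. First, we prove that two distinct almost unramified maps can be close only on a small part of the curve. Then we deduce that such maps are either related by a modular correspondence or asymptotically independent. In particular we obtain the Belyi degree of every quasiplatonic curve whose group satisfies a given relation and whose three ramification indices are large enough.
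\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the Belyi maps of least degree on an algebraic curve. We look for a criterion, to be checked on the monodromy of one Belyi map, that excludes all Belyi maps of smaller degree on the same curve.

Let $X$ be a compact connected Riemann surface of genus $g$. For a non-constant map $f\colon X\to\p^1$ put $S_f=f^{-1}(\{0,1,\infty\})$. The Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
\deg f\le 2g-2+|S_f|,
\end{equation}
with equality exactly when $f$ is a \emph{Belyi map}, that is, when it is unramified over $Y=\p^1\setminus\{0,1,\infty\}$. Such a map exists if and only if $X$ is defined over $\overline{\Q}$ \cite{Belyi}. The least degree of a Belyi map is the \emph{Belyi degree} $\Bel(X)$, cf. \cite{Lit}. By \eqref{RH} it is at least $2g+1$.

Any Belyi map bounds $\Bel(X)$ from above, but lower bounds are hard to obtain. Zapponi \cite{Zap} derived one from the primes of bad reduction, and Javanpeykar \cite{Jav} bounded the Arakelov invariants of $X$ in terms of $\Bel(X)$. Javanpeykar and Voight \cite{JV} proved that $\Bel(X)$ is computable. They also showed that the obvious map need not be minimal: the Fermat quartic has Belyi degree $8$ and not $16$. The problem of determining $\Bel(X)$ along an explicit family is recorded in \cite[Problem~11.1]{Din}.

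We solve this problem, up to finitely many members, for every family of Belyi maps with $|S_\beta|=o(\deg\beta)$ in which some fixed non-trivial word fixes a positive proportion of the sheets. The precise statements are Theorem~\ref{C} and Corollaries~\ref{D} and~\ref{E} below. We reach them through a study of maps for which \eqref{RH} is almost an equality.

Let $0<\varepsilon<1$. An \emph{$\varepsilon$-pair of degree $d$} consists of a Belyi map $\beta\colon X\to\p^1$ of degree $d$ and a holomorphic map $f\colon X\to\p^1$ such that
$$|S_\beta|\le\varepsilon d,\qquad |S_f|\le\varepsilon d,\qquad \deg f\ge(1-\varepsilon)d.$$
We do not assume that $f$ is a Belyi map. Distances and areas on $X^*=X\setminus S_\beta$ refer to the pull-back by $\beta$ of the hyperbolic metric of $Y$, so $X^*$ has area $2\pi d$. Our first result says that the two maps of a pair cannot stay close on a definite proportion of the curve unless they coincide.

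\begin{thmm}\label{A}
For every $\alpha>0$ there are $\delta,\varepsilon>0$ with the following property. Let $(\beta,f)$ be an $\varepsilon$-pair of degree $d$ with $f\ne\beta$. Then the set $A(\delta)$ of points $x\in X^*$ such that
$$|f-\beta|\,\big(|\beta|^{-2}+|\beta-1|^{-2}\big)^{1/2}<\delta$$
on the closed ball of radius $1$ centred at $x$ has area at most $\alpha d$.
\end{thmm}

This is a localized form of the negativity of the diagonal in the square of a hyperbolic curve, which is used globally in bounds of de Franchis type (cf. \cite{Kani}). Near the cusps the proof relies on Ahlfors' theory of covering surfaces \cite{Ahl}. Elsewhere it uses the principle, going back to Brooks \cite{Brooks}, that a few punctures hardly change a hyperbolic metric.

\medskip

Let $\lambda$ be the modular function uniformizing $Y$, and let $m\in\mathrm{PGL}_2(\Q)$ have positive determinant. We call a pair \emph{$m$-modular} if $(\beta,f)$ maps $X$ to the closure of the curve $\{(\lambda(\tau),\lambda(m\tau))\}$. In Section~\ref{S5} we combine Theorem~\ref{A} with Ratner's theorem \cite{Rat}, used as in the work of Eskin and Oh on Hecke points \cite{EO}, to obtain the following dichotomy.

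\begin{thmm}\label{B}
Let $(\beta_n,f_n)$ be $\varepsilon_n$-pairs with $\varepsilon_n\to0$. Either there is $m$ such that infinitely many of them are $m$-modular, or the images under $(\beta_n,f_n)$ of the normalized area measures converge weakly to the normalized product measure on $Y\times Y$.
\end{thmm}

In Section~\ref{S6} we show that the second alternative is incompatible with short relations in the monodromy. Recall that the free group $\pi_1(Y)$ acts on the $d$ sheets of $\beta$.

\begin{thmm}\label{C}
Let $w\in\pi_1(Y)$ be non-trivial and let $\eta>0$. There are $\varepsilon>0$ and a finite set $\mathcal M$ with the following property. If $(\beta,f)$ is an $\varepsilon$-pair of degree $d$ and $w$ fixes at least $\eta d$ sheets of $\beta$, then the pair is $m$-modular for some $m\in\mathcal M$. In particular $f$ is a Belyi map of degree $d$ and $S_f=S_\beta$.
\end{thmm}

\begin{corm}\label{D}
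Given $w\ne1$ and $\eta>0$, there are $\varepsilon>0$ and $N$ with the following property. Let $\beta\colon X\to\p^1$ be a Belyi map of degree $d$ such that $|S_\beta|\le\varepsilon d$ and $w$ fixes at least $\eta d$ sheets. Then
\begin{enumerate}[(1)]
\item $\Bel(X)=d$;
\item $X$ has at most $N$ Belyi maps of degree at most $(1+\varepsilon)d$, and all of them have degree $d$;
\item $\mathrm{Aut}(X)$ preserves $S_\beta$ and contains the deck transformation group of $\beta$ with index at most $N$.
\end{enumerate}
\end{corm}

A finite group $\Pi$ with two generators $x,y$ defines a Galois Belyi map of degree $|\Pi|$. Its source is the \emph{quasiplatonic curve} of $(\Pi,x,y)$.

\begin{corm}\label{E}
For every non-trivial word $w$ in two letters there is $n_0$ such that the quasiplatonic curve of $(\Pi,x,y)$ has Belyi degree $|\Pi|$ whenever $w(x,y)=1$ and the orders of $x$, $y$ and $xy$ are at least $n_0$. In particular, a single $n_0$ works for all solvable groups of a given derived length.
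\end{corm}

Our constants come from compactness arguments and are not explicit. We end with some examples and with a question about the maps that Theorem~\ref{C} does not cover.

\section{Coverings of the thrice punctured sphere}

Here we fix the notation and gather the classical facts needed later. The letter $C$ stands for an absolute constant, which may change from line to line.

\subsection{Frames}
We identify the upper half-plane with the unit disk $\D$. Thus $G=\mathrm{PSL}_2(\R)$ is the automorphism group of $\D$, and $\lambda\colon\D\to Y$ is a universal covering with group $\Gamma=\Gamma(2)/\{\pm1\}\simeq\pi_1(Y)$. Hyperbolic metrics have curvature $-1$, and $\omega$ is the area form of $Y$.

A \emph{frame} of a hyperbolic surface $M$ of finite area is a holomorphic universal covering $\pi\colon\D\to M$. Its \emph{centre} is $\pi(0)$. The space $\Fr(M)$ of frames, with the topology of locally uniform convergence, is identified with the unit tangent bundle of $M$ through the direction of $\pi'(0)$. The group $G$ acts on it by composition on the right and preserves the Liouville probability measure $\mu_M$. We write
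$$\Fr=\Fr(Y)=\{\lambda\circ h\mid h\in G\}\simeq\Gamma\backslash G.$$
For a Belyi map $\beta$ we have $X^*=\Gamma_\beta\backslash\D$, with $\Gamma_\beta\subset\Gamma$ of index $d$. The monodromy is the right action of $\Gamma$ on $\Gamma_\beta\backslash\Gamma$.

\subsection{Modular correspondences}
Let $G_\Q\subset G$ be the countable group of classes of rational matrices with positive determinant. For $m\in G_\Q$ the group $\Gamma_m=\Gamma\cap m^{-1}\Gamma m$ has finite index $k_m$ in $\Gamma$. The maps $\lambda$ and $\lambda\circ m$ induce unramified coverings $a_m,b_m$ from $Y_m=\Gamma_m\backslash\D$ to $Y$. Both are local isometries, so both have degree $k_m$. They extend to the compactification $\overline Y_m$.

\begin{lema}\label{modular}
If $(\beta,f)$ is $m$-modular, then $f$ is a Belyi map, $S_f=S_\beta$ and $\deg f=\deg\beta$. For given $\beta$ and $m$ there are at most $k_m$ such maps $f$.
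\end{lema}

\begin{proof}
Let $\tau$ be generic and suppose that $\tau'$ has the same image under $(\lambda,\lambda\circ m)$. Then $\tau'=\gamma\tau$ and $m\gamma=\gamma'm$ with $\gamma,\gamma'\in\Gamma$, so $\gamma\in\Gamma_m$. Hence $(a_m,b_m)$ is the normalization of its image, and there is $\phi\colon X\to\overline Y_m$ with $\beta=a_m\circ\phi$ and $f=b_m\circ\phi$. Both $S_\beta$ and $S_f$ are the preimage of the cusps, and $\phi$ is unramified elsewhere because $\beta$ is. Finally, $\beta$ has at most $k_m$ lifts through $a_m$.
\end{proof}

\begin{lema}\label{rational}
Let $\gamma_1,\gamma_2\in\Gamma$ be non-commuting elements. If $m\in G$ satisfies $m\gamma_im^{-1}\in\Gamma$ for $i=1,2$, then $m\in G_\Q$.
\end{lema}

\begin{proof}
A matrix $M$ representing $m$ solves the equations $MA_i=B_iM$, where $A_i,B_i$ are integer matrices and $A_1A_2\ne A_2A_1$. The centralizer of a non-scalar $2\times2$ matrix is commutative, so only scalars commute with both $A_i$. Thus the solutions of this rational linear system form a line.
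\end{proof}

\subsection{Covering surfaces}
Let $\sigma$ be the spherical area form of $\p^1$, with total mass $1$. Let $F$ be meromorphic near $\overline\D$, and let $L$ be the spherical length of the curve $F|_{\partial\D}$. An \emph{island} over an open disk $B$ is a component of $\D\cap F^{-1}(B)$ whose closure lies in $\D$. We recall the two covering theorems of Ahlfors (\cite{Ahl}, cf. \cite[Chapter~5]{Hay}).

\begin{teo}\label{ahlfors}
Let $B_1,B_2,B_3$ be round disks with disjoint closures. There is a constant $c$, depending only on these disks, such that for every non-constant $F$ the number $\Sigma=\int_\D F^*\sigma$ and the numbers $n_j$ of islands over $B_j$ satisfy
$$\Big|\int_{\D\cap F^{-1}(B_j)}F^*\sigma-\sigma(B_j)\Sigma\Big|\le cL,\qquad n_1+n_2+n_3\ge\Sigma-cL.$$
\end{teo}

\begin{cor}\label{peninsula}
Let $B=\{|z-1|<1/2\}$, and let $P$ be the complement in $\D\cap F^{-1}(B)$ of the islands over $B$. If $F$ is non-constant and has $n$ distinct zeros and poles in $\D$, then $\int_PF^*\sigma\le n+CL$.
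\end{cor}

\begin{proof}
Take $B_1=B$, $B_2=\{|z|<1/4\}$ and $B_3=\{|z|>2\}\cup\{\infty\}$. An island over a disk is mapped onto that disk. Therefore $n_2+n_3\le n$, and
$$\int_PF^*\sigma\le\sigma(B)(\Sigma-n_1)+cL\le n+2cL.\qedhere$$
\end{proof}

\section{Almost unramified maps}

Throughout this section $(\beta,f)$ is an $\varepsilon$-pair of degree $d$. Notice that \eqref{RH} gives $\deg f\le(1+\varepsilon)d$. We show that, around most points, $f$ looks like a universal covering of $Y$. Then we compare two such coverings.

\subsection{Good points}
Let $\pi$ be a frame of $X^*$ whose centre is neither in $S_f$ nor a critical point of $f$. We denote by $f_*\pi\in\Fr$ the frame with the same centre and the same direction at $0$ as $f\circ\pi$, and we put
$$J(\pi)=(\beta\circ\pi,f_*\pi)\in\Fr\times\Fr.$$

\begin{defin}
Let $R>1$. A point $x\in X^*$ is \emph{$R$-good} if the ball of radius $R$ centred at $x$ does not meet $S_f$ and $|f^*\omega/\beta^*\omega-1|\le1/R$ at $x$. A frame is $R$-good if its centre is.
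\end{defin}

\begin{lema}\label{good}
The following assertions hold.
\begin{enumerate}[(a)]
\item $\int_X|f^*\omega-\beta^*\omega|\le6\pi\varepsilon d$.
\item The points that are not $R$-good have measure at most $c(R)\varepsilon d$ for $\beta^*\omega+f^*\omega$, where $c(R)$ depends only on $R$.
\item Let $\pi_j$ be $R_j$-good frames for arbitrary pairs $(\beta_j,f_j)$, with $R_j\to\infty$. If $f_{j*}\pi_j\to q\in\Fr$, then $f_j\circ\pi_j\to q$ locally uniformly on $\D$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Let $\omega'$ be the hyperbolic area form of $X\setminus(S_\beta\cup S_f)$. Its mass is $2\pi(d+|S_f\setminus S_\beta|)\le2\pi(1+\varepsilon)d$. By the Schwarz--Pick lemma, $\beta^*\omega\le\omega'$ and $f^*\omega\le\omega'$. The two differences have masses at most $2\pi\varepsilon d$ and $4\pi\varepsilon d$.

(b) The balls of radius $R$ centred at the points of $S_f\cap X^*$ have total area at most $2\pi\varepsilon d\cosh R$. By (a), the second condition fails on a set of area at most $6\pi R\varepsilon d$. This gives the bound for $\beta^*\omega$, and (a) then gives it for $f^*\omega$.

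(c) The maps $f_j\circ\pi_j$ send disks exhausting $\D$ into $Y$, and their values at $0$ converge in $Y$. By Montel's theorem they form a normal family. Every limit is a map $\D\to Y$ that is an infinitesimal isometry at $0$, hence a frame by the Schwarz--Pick lemma. It has the same centre and direction as $q$, so it equals $q$.
\end{proof}

\subsection{Comparison of two frames}
Put $\rho(z)=(|z|^{-2}+|z-1|^{-2})^{1/2}$. To two maps $p,q$ we associate
\begin{equation}\label{V}
V=\Big(\frac qp-1,\ \frac{q-1}{p-1}-1\Big),\qquad u=\log\|V\|=\log|q-p|+\log\rho(p).
\end{equation}
Notice that $\|V\|\le1/2$ implies
\begin{equation}\label{near}
|q-p|\le\tfrac12\min(|p|,|p-1|).
\end{equation}
The next result says that a large gradient of $u$ occurs only on the boundary of a small component of a sublevel set. Its constants are uniform even when the frames are centred deep in a cusp.

\begin{prop}\label{model}
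There are absolute constants $T\ge1$ and $C_1$ with the following property. Let $p,q\in\Fr$ satisfy $-\infty<u(0)\le-T$ and $|\nabla u(0)|\ge C_1$. Then $u\ge u(0)+\log2$ on some circle $|z|=r$ with $0<r\le1/4$.
\end{prop}

\begin{proof}
Let $y$ be the ratio of $\rho|dz|$ to the hyperbolic metric of $Y$. In a local coordinate $\zeta$ at a cusp, $y$ is comparable to $\log(1/|\zeta|)$. Hence $y$ is comparable on all of $Y$ to the exponential of the hyperbolic distance to a base point.

Consider the holomorphic map $E=(\log p,\log(p-1))\colon\D\to\C^2$. We have $\|E'\|=\rho(p)|p'|=2y(p)/(1-|z|^2)$. Thus $y_0=\|E'(0)\|$ satisfies $\|E'\|\le Cy_0$ for $|z|\le3/4$. By Cauchy's estimates, $\|E''\|\le Cy_0$ for $|z|\le2/3$.

Put $t=\|V(0)\|\le e^{-T}$. By \eqref{near}, the segment from $p(0)$ to $q(0)$ lies in $Y$ and has $\rho$-length at most $2t$. Since $y$ is bounded below, its hyperbolic length is at most $Ct$. Its lift by $p$ starting at $0$ therefore ends at a point $a\ne0$ with $|a|\le Ct$, and $q=p\circ h$ for some $h\in G$ with $h(0)=a$.

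Set $W=E\circ h-E$. Then $\|W(0)\|\le2t$ and $V=\exp W-1$ componentwise. In particular,
\begin{equation}\label{VW}
\tfrac12\|W\|\le\|V\|\le2\|W\|\quad\text{wherever }\|W\|\le\tfrac12 .
\end{equation}
If $T$ is large, $h$ maps $\{|z|\le1/2\}$ into $\{|z|\le2/3\}$. For $|z|\le1/2$ we can write
$$W(z)=(h(z)-z)\,\Phi(z),\qquad\Phi(z)=\int_0^1E'\big(z+s(h(z)-z)\big)\,ds.$$
Here $\|\Phi\|\le Cy_0$ and $\|\Phi(0)\|\ge y_0-Cy_0|a|\ge y_0/2$. Hence $\|\Phi'(0)\|\le C\|\Phi(0)\|$, and there is an absolute $r_*\le1/4$ such that $\|\Phi(z)-\Phi(0)\|\le\frac12\|\Phi(0)\|$ for $|z|\le r_*$.

Put $b=h'(0)-1$. From the formula $h(z)=(e^{i\theta}z+a)/(1+\bar ae^{i\theta}z)$ we get
$$|h(z)-z-a-bz|\le|a|\quad\text{for }|z|\le\tfrac12 .$$
Moreover,
$$|\nabla u(0)|\le\frac{\|V'(0)\|}{\|V(0)\|}\le4\,\frac{\|b\Phi(0)+a\Phi'(0)\|}{|a|\,\|\Phi(0)\|}\le4\frac{|b|}{|a|}+C.$$
So for $C_1$ large the hypothesis forces $r=20|a|/|b|\le r_*$. On the circle $|z|=r$ we have $18|a|\le|h(z)-z|\le22|a|$, whence
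$$9\|W(0)\|\le\|W\|\le33\|W(0)\|\le66\,e^{-T}\le\tfrac12 .$$
By \eqref{VW}, $\|V\|\ge\frac94\|V(0)\|$ on this circle.
\end{proof}

From now on $T$ and $C_1$ are fixed. On $X$, the symbols $V$ and $u$ refer to \eqref{V} with $p=\beta$ and $q=f$.

\begin{cor}\label{circle}
Let $K>0$ and let $Q\subset Y$ be compact. There is $R$ such that the following holds for every pair. Let $\pi$ be an $R$-good frame whose centre $x$ satisfies
$$\beta(x)\in Q,\qquad -T-K\le u(x)\le-T,\qquad|\nabla(u\circ\pi)(0)|\ge C_1.$$
Then $u\circ\pi>u(x)$ on some circle $|z|=r\le1/4$.
\end{cor}

\begin{proof}
Suppose that there are counterexamples $\pi_j$ with $R_j\to\infty$. By \eqref{near}, the frames $J(\pi_j)$ stay in a compact set, so we may assume that they converge to some $(p,q)$. By Lemma~\ref{good}(c), $V\circ\pi_j$ converges locally uniformly to the map \eqref{V} of $(p,q)$. Proposition~\ref{model} applies to this limit, and its circle works for large $j$.
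\end{proof}

\section{Separation of maps}

This section contains the proof of Theorem~\ref{A}. The function $u$ is subharmonic, so every sublevel set has a flux at least proportional to its size. We bound the average of this flux over a long range of levels by a quantity that does not depend on the range.

For $r\le1/4$ let $U_r\subset\p^1$ be the union of the three disks $|z|<r$, $|z-1|<r$ and $|1/z|<r$. On $Y$ we have
$$\kappa:=\Delta\log\rho\;dx\,dy=\frac{dx\,dy}{2\,(|z-\frac12|^2+\frac14)^2},$$
and this form extends to a smooth positive form on $\p^1$. Choose $r_0\le1/4$ such that $U_{r_0}\cap Y$ has hyperbolic area at most $\alpha/2$. Outside $U_{r_0}$ the form $\omega$ is bounded by a constant multiple of $\kappa$. Theorem~\ref{A} therefore follows by taking $K$ large in the next statement.

\begin{prop}\label{sep}
There is an absolute constant $C_2$ with the following property. Given $K\ge1$, put $\delta=e^{-T-K}$. If $\varepsilon$ is small enough in terms of $K$ and $r_0$, then for every $\varepsilon$-pair with $f\ne\beta$ the set $A_0=A(\delta)\setminus\beta^{-1}(U_{r_0})$ satisfies
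$$\int_{A_0}\beta^*\kappa\le C_2\,d/K.$$
\end{prop}

\begin{proof}
We will choose auxiliary constants $r_1<r_0$ and $R$, and finally $\varepsilon$, in this order. We write $c(K)$ and $c(K,r_1)$ for constants depending only on the indicated data.

\emph{The flux inequality.} The components of $V$ are $F_0-1$ and $F_1-1$, where
$$F_0=f/\beta,\qquad F_1=(f-1)/(\beta-1).$$
These functions have degree at most $3d$, and their zeros and poles lie in $S_\beta\cup S_f$. They are not constant. Indeed, otherwise $f$ would be a non-trivial affine function of $\beta$ fixing $0$ or $1$, and $S_f$ would contain the $d$ preimages of a point of $Y$.

On the open set where $V$ is finite, $u$ is subharmonic. By \eqref{V} its Laplacian is $\beta^*\kappa$ plus positive masses at the zeros of $V$. Let $\tau\in[T,T+K]$ be such that $-\tau$ is a regular value of $u$. The set $\{u<-\tau\}$ has smooth boundary and contains $A_0$. Let $\Omega_\tau$ be the union of those of its components that meet $A_0$. Green's formula gives
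$$\int_{A_0}\beta^*\kappa\le\int_{\partial\Omega_\tau}|\nabla u|\,ds.$$
Let $I=\{-T-K\le u\le-T\}$, and let $Z\subset I$ be any Borel set containing all these boundaries $\partial\Omega_\tau$. Integrating in $\tau$ and using the coarea formula, we obtain
\begin{equation}\label{flux}
K\int_{A_0}\beta^*\kappa\le\int_Z|\nabla u|^2\,dA.
\end{equation}
The right-hand side is conformally invariant. It remains to find such a set $Z$ of energy at most $C_2d$.

\emph{The cusps.} For $r\le r_0$ the set $D=\beta^{-1}(U_r)$ is a disjoint union of disks $D_j$ with analytic boundaries, because $\beta$ is a Belyi map. On $D_j$ put $F=F_1$ if $D_j$ lies over $1$, and $F=F_0$ otherwise. Let $L(r)$ be the total spherical length of the curves $F|_{\partial D_j}$.

Over each cusp write $\zeta\circ\beta=e^{s+i\theta}$, where $\zeta$ is $z$, $z-1$ or $1/z$. Let $F^\#$ be the spherical derivative of $F$ with respect to $s+i\theta$. The level curves of $s$ have total $\theta$-length $2\pi d$ over each cusp. By the Cauchy--Schwarz inequality,
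$$\int_{\log r_1}^{\log r_0}L(e^s)^2\,ds\le Cd\iint(F^\#)^2\,d\theta\,ds\le Cd^2.$$
So there is $r\in[r_1,r_0]$ with $L(r)\le Cd/\sqrt{\log(r_0/r_1)}$. We fix this $r$.

On $D_j$ we have $u=\log|F-1|+\psi\circ\beta$. Here $\psi$ is a fixed smooth function on the closure of $U_{1/4}$, with $0\le\psi\le\log2$. Consequently
$$\delta/2\le|F-1|<1/2\quad\text{on }I\cap D.$$
On the boundary of an island of $F|_{D_j}$ over $B=\{|z-1|<1/2\}$ we have $u\ge-\log2>-T$. A component of $\{u<-\tau\}$ that meets such an island is therefore contained in it, and so misses $A_0$. Thus $\partial\Omega_\tau\cap D$ lies in the set $Z_1$ obtained from $I\cap D$ by removing the islands.

The energy of $\psi\circ\beta$ on $D$ is at most $Cd$. On $Z_1$ the energy density of $\log|F-1|$ is at most $c(K)F^*\sigma$. Corollary~\ref{peninsula}, applied to every $D_j$, now gives
$$\int_{Z_1}|\nabla u|^2\,dA\le Cd+c(K)\Big(2\varepsilon d+\frac{Cd}{\sqrt{\log(r_0/r_1)}}\Big).$$
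If $r_1$ and $\varepsilon$ are small enough, this is at most $(C+1)d$.

\emph{The good points.} Let $R$ be given by Corollary~\ref{circle} for $K$ and $Q=\p^1\setminus U_{r_1}$. Let $x\in\partial\Omega_\tau\setminus D$ be $R$-good, and let $\pi$ be a frame centred at $x$. We claim that $|\nabla(u\circ\pi)(0)|<C_1$.

Otherwise $u\circ\pi>-\tau$ on a circle of radius at most $1/4$. Let $\Omega$ be the component of $\Omega_\tau$ adjacent to $x$. The component of $\pi^{-1}(\Omega)$ adjacent to $0$ lies inside this circle, and it covers $\Omega\cap X^*$. Hence every point of $\Omega\cap X^*$ is at distance less than $1$ from $x$. One of these points belongs to $A(\delta)$, so $u(x)<\log\delta=-T-K$. This contradicts $u(x)=-\tau$ and proves the claim.

Accordingly, let $Z_2$ be the set of points of $I\setminus D$ where the hyperbolic norm of $\nabla u$ is at most $C_1$. Its energy is at most $2\pi C_1^2d$.

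\emph{The remaining points.} Let $Z_3$ be the set of points of $I\setminus D$ that are not $R$-good. By \eqref{near}, on $I\setminus D$ the maps $\beta$ and $f$ take values in a compact subset of $Y$ that depends only on $r_1$. Moreover $\|V\|\ge\delta$ there. Hence
$$|\nabla u|^2\,dA\le c(K,r_1)(\beta^*\omega+f^*\omega)\quad\text{on }Z_3.$$
By Lemma~\ref{good}(b), the energy of $Z_3$ is at most $d$ once $\varepsilon$ is small enough.

The set $Z=Z_1\cup Z_2\cup Z_3$ contains every $\partial\Omega_\tau$, and its energy is at most an absolute constant times $d$. We conclude by \eqref{flux}.
\end{proof}

\section{Limit measures}\label{S5}

In this section $(\beta_n,f_n)$ is a sequence of $\varepsilon_n$-pairs of degrees $d_n$ on curves $X_n$, with $\varepsilon_n\to0$. We study the probability measures
$$\nu_n=J_*\mu_{X_n^*}\quad\text{on }\Fr\times\Fr,$$
and we show that their limits detect modular pairs.

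\begin{lema}\label{tight}
The sequence $\nu_n$ is tight. Each of its weak limits is a probability measure invariant under the diagonal action of $G$.
\end{lema}

\begin{proof}
The first marginal of $\nu_n$ is $\mu_Y$. The map $f_{n*}$ sends the measure $f_n^*\omega\otimes d\theta$ to $(\deg f_n)\,\omega\otimes d\theta$. By Lemma~\ref{good}(a), the second marginal therefore tends to $\mu_Y$ in total variation. This proves tightness.

Let $h\in G$ and let $\varphi$ be continuous with compact support. By Lemma~\ref{good}(c), the difference $\varphi(J(\pi h))-\varphi(J(\pi)h)$ tends to $0$ as $R\to\infty$, uniformly over the $R$-good frames $\pi$ with $J(\pi)$ in a given compact set. By tightness and Lemma~\ref{good}(b), its integral tends to $0$ as $n\to\infty$. Since $\mu_{X_n^*}$ is invariant under $h$, so is every limit.
\end{proof}

For $m\in G$ we consider the orbit $\Hm_m=\{(\lambda\circ h,\lambda\circ m\circ h)\mid h\in G\}$.

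\begin{teo}\label{atom}
Suppose that $\nu_n\to\nu$ and that $\nu(\Hm_m)>0$ for some $m\in G_\Q$. Then $(\beta_n,f_n)$ is $m$-modular for all large $n$.
\end{teo}

\begin{proof}
We drop the index $n$ where no confusion can arise. Let $X'$ be the smooth compactification of the fibre product of $\beta\colon X^*\to Y$ and $a_m\colon Y_m\to Y$. It may be disconnected. Put
$$\beta'=b_m\circ\mathrm{pr}_2,\qquad f'=f\circ\mathrm{pr}_1.$$
The map $\beta'$ is a Belyi map on each component, with $S_{\beta'}=\mathrm{pr}_1^{-1}(S_\beta)$, and it induces the pull-back of the metric of $X^*$. Hence, on a component of degree $k$ over $X$, the maps $(\beta',f')$ form an $\varepsilon_n$-pair of degree $kd$.

Choose a compact set $Q\subset\Hm_m$ with $c=\nu(Q)>0$. Let $\delta$ be given by Theorem~\ref{A} for $\alpha=\pi c/(2k_m)$, and let $A'(\delta)\subset X'$ be the corresponding set for $(\beta',f')$. We claim that there are an open neighbourhood $\mathcal U$ of $Q$ and a number $R$, both independent of $n$, such that the centre of every $R$-good frame in $J^{-1}(\mathcal U)$ has a preimage in $A'(\delta)$.

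If not, we find frames $\pi_j$ violating this, which are $R_j$-good with $R_j\to\infty$ and satisfy $J(\pi_j)\to(\lambda\circ h,\lambda\circ m\circ h)\in Q$. Write $\beta\circ\pi_j=\lambda\circ h_j$ with $h_j\to h$. Then $\pi_j'(z)=(\pi_j(z),\Gamma_mh_j(z))$ is a frame of a component of the fibre product, and
$$\beta'\circ\pi_j'=\lambda\circ m\circ h_j,\qquad f'\circ\pi_j'=f\circ\pi_j.$$
Both sequences converge locally uniformly to $\lambda\circ m\circ h$, the second one by Lemma~\ref{good}(c). So the centre of $\pi_j'$ lies in $A'(\delta)$ for large $j$. This proves the claim.

We have $\liminf\nu_n(\mathcal U)\ge c$. By the claim and Lemma~\ref{good}(b), the area of $A'(\delta)$ is at least $\pi cd$ for large $n$. If $f'\ne\beta'$ on every component, Theorem~\ref{A} would bound this area by $\alpha k_md=\pi cd/2$. Hence $f'=\beta'$ on some component. There $(\beta,f)\circ\mathrm{pr}_1=(a_m,b_m)\circ\mathrm{pr}_2$, so the pair is $m$-modular.
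\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that the first alternative fails, and let $\nu$ be a weak limit of a subsequence of $\nu_n$. By Theorem~\ref{atom}, $\nu(\Hm_m)=0$ for every $m\in G_\Q$.

Ratner's theorem \cite{Rat} states that an ergodic probability measure for the diagonal action of $G$ on $\Gamma\backslash G\times\Gamma\backslash G$ is the invariant measure on a closed orbit of a closed connected subgroup containing the diagonal. This subgroup is either $G\times G$ or the diagonal itself. In the second case the orbit is some $\Hm_m$ for which $\Gamma\cap m^{-1}\Gamma m$ is a lattice, and $m\in G_\Q$ by Lemma~\ref{rational}. As $G_\Q$ is countable, almost every ergodic component of $\nu$ is $\mu_Y\otimes\mu_Y$. Hence $\nu_n\to\mu_Y\otimes\mu_Y$, and it only remains to project to $Y\times Y$.
\end{proof}

\section{Belyi maps of least degree}\label{S6}

We now bring in the monodromy. The results of this section use Theorem~\ref{atom} but not Ratner's theorem.

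\subsection{Short relations}

\begin{prop}\label{short}
In the setting of Section~\ref{S5}, suppose that $\nu_n\to\nu$ and that some $w\in\Gamma\setminus\{1\}$ fixes at least $\eta d_n$ sheets of every $\beta_n$. Then $\nu(\Hm_m)>0$ for some $m\in G_\Q$.
\end{prop}

\begin{proof}
Let $k\ge2/\eta$ be an integer. The centralizer of $w$ in the free group $\Gamma$ is malnormal and has infinite index, so $w$ has $k$ pairwise non-commuting conjugates. Their fixed sets $P_1,\dots,P_k$ satisfy
$$2d_n\le\sum_i|P_i|\le d_n+\sum_{i<j}|P_i\cap P_j|.$$
After passing to a subsequence, there are thus two non-commuting elements $\gamma_1,\gamma_2\in\Gamma$ with at least $d_n/k^2$ common fixed cosets in $\Gamma_{\beta_n}\backslash\Gamma$.

Fix a relatively compact non-empty open set $O\subset G$ that injects into $\Gamma\backslash G$. Consider the frames
$$\pi(z)=\Gamma_{\beta_n}\gamma h(z),$$
where $h\in O$ and $\Gamma_{\beta_n}\gamma$ is a common fixed coset. They form a set of measure at least $\mu_Y(O)/k^2$. Each of them satisfies
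\begin{equation}\label{inv}
\beta_n\circ\pi=\lambda\circ h,\qquad\pi\circ(h^{-1}\gamma_ih)=\pi\quad(i=1,2).
\end{equation}
Choose $R_n\to\infty$ so slowly that $c(R_n)\varepsilon_n\to0$, and let $E_n$ be the set of those frames above that are $R_n$-good. The measures $J_*(\mu_{X_n^*}|_{E_n})$ are dominated by $\nu_n$, and their masses are bounded away from $0$ for large $n$. By Lemma~\ref{tight}, a subsequence converges to a non-zero measure $\nu'\le\nu$.

A point $(p,q)$ of the support of $\nu'$ is a limit of points $J(\pi_n)$ with $\pi_n\in E_n$. We may assume that the corresponding elements of $O$ converge to some $h$. Then $p=\lambda\circ h$, and we can write $q=\lambda\circ m\circ h$ with $m\in G$. By Lemma~\ref{good}(c) and \eqref{inv}, $q$ is invariant under $h^{-1}\gamma_ih$. This means that $m\gamma_im^{-1}\in\Gamma$ for $i=1,2$, so $m\in G_\Q$ by Lemma~\ref{rational}. Thus $\nu'$ is carried by countably many orbits $\Hm_m$ with $m\in G_\Q$, and one of them has positive measure.
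\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Enumerate $G_\Q=\{m_1,m_2,\dots\}$. If the statement fails, then for every $n\ge2$ there is a $(1/n)$-pair that satisfies the hypothesis on $w$ and is not $m_j$-modular for any $j\le n$. By Lemma~\ref{tight}, a subsequence of the measures $\nu_n$ converges. Proposition~\ref{short} and Theorem~\ref{atom} provide a single $m$ such that all but finitely many pairs of this subsequence are $m$-modular, a contradiction. The last assertion is Lemma~\ref{modular}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Let $2\varepsilon$ and $\mathcal M$ be given by Theorem~\ref{C}, and put $N=\sum_{m\in\mathcal M}k_m$. Let $f$ be a Belyi map on $X$ with $\deg f\le(1+\varepsilon)d$. Equality in \eqref{RH}, for both $\beta$ and $f$, gives
$$|S_f|=\deg f-d+|S_\beta|\le2\varepsilon d,\qquad\deg f\ge d-|S_\beta|\ge(1-\varepsilon)d.$$
So $(\beta,f)$ is a $2\varepsilon$-pair. Assertions (1) and (2) follow from Theorem~\ref{C} and Lemma~\ref{modular}. For (3), apply the same results to the maps $\beta\circ\phi$ with $\phi\in\mathrm{Aut}(X)$.
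\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
The Galois Belyi map has degree $d=|\Pi|$, and $w$ fixes all its sheets. Its ramification indices are the orders of $x$, $y$ and $xy$, so $|S_\beta|\le3d/n_0$. We apply Corollary~\ref{D} with $\eta=1$. For groups of derived length at most $\ell$, take for $w$ any non-trivial element of the $\ell$-th derived subgroup of the free group.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $\sigma_0,\sigma_1$ be permutations generating a transitive group on $d$ letters, and suppose that they agree on at least $\eta d$ letters. Suppose also that $\sigma_0$, $\sigma_1$ and $\sigma_0\sigma_1$ have at most $\varepsilon d$ cycles in total, where $\varepsilon$ is given by Corollary~\ref{D} for the quotient of the two generators. Then the curve with this monodromy has Belyi degree exactly $d$. Nothing is assumed about the monodromy group or about the automorphisms of the curve.
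\end{ex}

\begin{ex}
Let $\Pi$ be the group of unitriangular $3\times3$ matrices over $\Z/n\Z$, with its standard generators. It is metabelian and the three orders are at least $n$. Hence the Heisenberg curve of level $n$ has Belyi degree $n^3$ for all large $n$. Corollary~\ref{E} applies equally to non-solvable groups, for instance to any group with two generators whose commutator is an involution, provided the three orders are large.
\end{ex}

\begin{ex}
On the smooth model of $x^k+y^l=1$, the map $x^k$ is a Galois Belyi map with group $\Z/k\Z\times\Z/l\Z$ and indices $k$, $l$ and $\operatorname{lcm}(k,l)$. So the Belyi degree is $kl$ as soon as $\min(k,l)$ exceeds an absolute constant, whereas $2g+1=kl-k-l-\gcd(k,l)+3$. The value $8$ found in \cite{JV} for $k=l=4$ shows that a lower bound on the indices is needed.
\end{ex}

Theorem~\ref{C} says nothing about sequences in which every non-trivial word fixes a vanishing proportion of the sheets. The maps $X(2n)\to X(2)$ between principal modular curves form such a sequence. For them only Theorem~\ref{B} is available, and we leave the following question open.

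\begin{question}
Is there an absolute constant $\varepsilon>0$ such that every Belyi map $\beta$ with $|S_\beta|\le\varepsilon\deg\beta$ has the least possible degree on its curve?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ahl} L. V. Ahlfors, \emph{Zur Theorie der \"Uberlagerungsfl\"achen}, Acta Math. 65 (1935), 157--194.

\bibitem{Belyi} G. V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Math. USSR Izv. 14 (1980), 247--256.

\bibitem{Brooks} R. Brooks, \emph{Platonic surfaces}, Comment. Math. Helv. 74 (1999), 156--170.

\bibitem{Din} D. Dinamo, \emph{Belyi's theorem: coverings, dessins, and fields of definition}, arXiv:2609.19053.

\bibitem{EO} A. Eskin and H. Oh, \emph{Ergodic theoretic proof of equidistribution of Hecke points}, Ergodic Theory Dynam. Systems 26 (2006), 163--167.

\bibitem{Hay} W. K. Hayman, \emph{Meromorphic functions}, Clarendon Press, Oxford, 1964.

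\bibitem{Jav} A. Javanpeykar, \emph{Polynomial bounds for Arakelov invariants of Belyi curves}, Algebra Number Theory 8 (2014), 89--140.

\bibitem{JV} A. Javanpeykar and J. Voight, \emph{The Belyi degree of a curve is computable}, Contemp. Math. 722 (2019), 43--57.

\bibitem{Kani} E. Kani, \emph{Bounds on the number of non-rational subfields of a function field}, Invent. Math. 85 (1986), 185--198.

\bibitem{Lit} R. Li\c tcanu, \emph{Propri\'et\'es du degr\'e des morphismes de Belyi}, Monatsh. Math. 142 (2004), 327--340.

\bibitem{Rat} M. Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. 134 (1991), 545--607.

\bibitem{Zap} L. Zapponi, \emph{On the Belyi degree(s) of a curve defined over a number field}, arXiv:0904.0967.

\end{thebibliography}

\end{document}
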